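\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\xp}{x_{I\!\!P}}
\newcommand{\cc}{c\bar c}
\newcommand{\zb}{\bar z}
\newcommand{\ab}{\bar a}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}

\title{Diffractive open charm production in the dipole model\\ at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the complete $O(\alpha_s)$ correction to coherent diffractive production of a heavy quark pair in the dipole model. The quark mass and the kinematics of the diffractive system are kept exactly, for both photon polarisations and a general dipole amplitude. All divergences are cancelled analytically. This leaves a finite formula for the diffractive charm structure functions and for differential charm distributions. The collinear factorisation formula, commonly used in place of the $\cc g$ component, follows from it as a limit.
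\end{abstract}

\section{Introduction}

The dipole model analysis of the HERA data in \cite{L,GBL} describes diffractive charm by two terms. The exclusive $\cc$ state, taken at lowest order, is small. The $\cc X$ state supplies up to $30\%$ of $F_2^D$ at low $\beta$. It had to be imported from collinear factorisation, because the dipole formula for a quark pair and a gluon did not include the quark mass.

For massless quarks the model has since reached next-to-leading order (NLO). The $q\bar qg$ state is known in exact kinematics \cite{BHLMM,KMP}, and the full $O(\alpha_s)$ corrections are known for diffractive dijets \cite{BGSW} and structure functions \cite{BLMPP}. An extension to open charm was proposed in \cite{BGSW}. With masses, diffractive $\cc g$ production has been computed at tree level in two limits: large diffractive mass with two-gluon exchange \cite{BJK}, and two hard partons with a soft third one \cite{BMH,CGILS}. The latter underlies recent predictions for $D^0$ photoproduction \cite{CGLS}. The photon wave function with massive quarks is known to one loop \cite{BLPL,BLPT} and has been applied to vector meson production \cite{MP}. To our knowledge, the NLO cross section for diffractive open charm has not been obtained.

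We obtain it here, in eq.~(\ref{main}). The new ingredients are the complete interaction of the massive quarks after they leave the target, and the cancellation of all divergences between real and virtual terms. We quote the one-loop photon wave function and derive the rest from the light-front Hamiltonian. As usual, the scattering on the target is eikonal. The paper is analytical and contains no fit to data.

\section{Diffractive charm production in the dipole model}

\subsection{The $\cc$ component}

A pair of quarks of mass $m>0$ is produced for $M^2=Q^2(1/\beta-1)>4m^2$, that is for $\beta<\beta_{max}=Q^2/(Q^2+4m^2)$. Its contribution to the structure functions is
\begin{equation}\label{F}
\xp F^{D(\cc)}_{T,L}=\frac{Q^2(Q^2+M^2)}{4\pi^2\alpha_{em}}\,\frac{d\sigma_{T,L}}{dM^2}.
\end{equation}
We compute the more general cross section $\sigma[f]$, in which each event has a weight $f$. This is a smooth function of the four-momenta of the quark, antiquark and gluon, which vanishes when their invariant mass exceeds some bound. A $\cc$ event is counted with zero gluon momentum. Weights that depend only on the squared mass $s$ determine $d\sigma/dM^2$ as a distribution; formally $f=\delta(M^2-s)$. Other weights give charm spectra with cuts.

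The labels $0,1,2$ denote the quark, antiquark and gluon. They carry fractions $z_0$, $z_1$, $z_2\equiv\omega$ of the photon plus momentum. Their transverse positions are $x_i$, and their transverse momenta $k_i$ sum to zero. A $\cc$ state is labelled by $p=(z,k)$, with $\zb=1-z$ and $s=(k^2+m^2)/z\zb$. Its wave function is a $2\times2$ matrix, whose left and right indices are the quark and antiquark spins. The scalar product is
\begin{equation}
\langle A|B\rangle=\int\frac{dz\,d^2k}{(2\pi)^2}\Tr A^\dagger B=\int dz\,d^2r\,\Tr A^\dagger B,\qquad r=x_0-x_1 .
\end{equation}
We use two-component spinors \cite{ZH} and write $\hat k=k^1\sigma^1+k^2\sigma^2$. A bilinear $\bar u\gamma^+\gamma^i\cdots\gamma^jv/\sqrt{z\zb}$ then becomes $2(\sigma_3\sigma^i)\cdots(\sigma_3\sigma^j)$.

Let $H$ be the light-front mass squared operator in the gauge $A^+=0$. The partonic part of the photon solves $(H+Q^2)|\gamma^*\rangle=|\mbox{source}\rangle$. At lowest order it is $\psi=J/(s+Q^2)$, with
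\begin{equation}\label{J}
J_L=2n_\gamma Q,\qquad
J_T^n=n_\gamma\Big[\frac{(\hat k+m\sigma_3)\sigma^n}{z}-\frac{\sigma^n(\hat k+m\sigma_3)}{\zb}\Big].
\end{equation}
Here $n_\gamma^2=N_c\alpha_{em}e_c^2$, and cross sections are averaged over the polarisation $n=1,2$. We also write $Q_c^2=z\zb Q^2+m^2$.

The target multiplies the colour singlet $\cc$ and $\cc g$ states, in position space, by
\begin{equation}
N=1-\langle S_{01}\rangle,\qquad
N_g=1-\frac{N_c^2\langle S_{02}S_{21}\rangle-\langle S_{01}\rangle}{N_c^2-1}.
\end{equation}
The $S_{ij}$ are normalised traces of pairs of Wilson lines. We assume that $N$ and $N_g$ are bounded and have bounded derivatives. Note that $N_g=N$ when $x_2=x_0$ or $x_2=x_1$. The rapidity derivative of $N$ is \cite{BK}
\begin{equation}\label{BK}
\dot N=\frac{\alpha_sC_F}{\pi^2}\int d^2x_2\,\frac{x_{01}^2}{x_{20}^2x_{21}^2}\,(N_g-N).
\end{equation}

The impact parameter $b=\sum z_ix_i$ is conserved by $H$, so we work at fixed $b$ and integrate over it at the end. With $\Phi=N\psi$, the lowest order is
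\begin{equation}
\sigma_{LO}[f]=\int d^2b\,\langle f\Phi|\Phi\rangle ,
\end{equation}
where $f$ acts in momentum space. For $N=\hat\sigma(r)e^{-b^2/2B_d}/4\pi B_d$ this is the exclusive $\cc$ formula of \cite{L}. To resolve the momentum transfer $\Delta$, one replaces $N$ and $N_g$ everywhere by their Fourier transforms in $b$, and $d^2b$ by $d^2\Delta/(2\pi)^2$.

\subsection{The $\cc g$ component}

A three-parton state has squared mass $s_g$ and measure $d\Pi=d\omega\,dz_0\,d^2k_0\,d^2k_2/(2\pi)^4$. It has two $\cc$ parents: $p_0=(z_0+\omega,k_0+k_2)$ if the quark emitted the gluon, and $p_1=(z_0,k_0)$ if the antiquark did. Their squared masses $s_i$ satisfy
\begin{equation}\label{tau}
s_g-s_i=\frac{\tau_i}{\omega},\quad
\tau_i=\frac{\ell_i^2+\xi_i^2m^2}{1-\xi_i},\quad
\xi_i=\frac{\omega}{z_i+\omega},\quad \ell_i=k_2-\xi_i(k_i+k_2).
\end{equation}
Put $g_\omega^2=\alpha_sC_F/\omega$. The operator that emits a gluon of polarisation $j$ is $V=V_0+V_1$, where
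\begin{align}
V_0\varphi&=g_\omega\Gamma_0^j\,\varphi(p_0), &\Gamma_0^j&=2k_2^j/\omega-X\sigma^j-\sigma^jX',\nonumber\\
V_1\varphi&=-g_\omega\varphi(p_1)\,\Gamma_1^j, &\Gamma_1^j&=2k_2^j/\omega-\bar X'\sigma^j-\sigma^j\bar X,\label{V}
\end{align}
and
\begin{equation}
X=\frac{\hat k_0+m\sigma_3}{z_0},\quad X'=\frac{\hat k_0+\hat k_2+m\sigma_3}{z_0+\omega},\quad
\bar X=\frac{\hat k_1-m\sigma_3}{z_1},\quad \bar X'=\frac{\hat k_1+\hat k_2-m\sigma_3}{z_1+\omega}.
\end{equation}
These are the usual vertices $\bar u\gamma_\mu u\,\epsilon^{*\mu}$ and $\bar v\gamma_\mu v\,\epsilon^{*\mu}$. Define $U_i=V_i/(s_g-s_i)$ and $U=U_0+U_1$. In the variables (\ref{tau}), with the index $i$ on $\xi$ and $\ell$ understood,
\begin{align}
U_0\varphi&=\frac{g_\omega T_0^j\,\varphi(p_0)}{\ell^2+\xi^2m^2}, &
T_0^j&=2(1-\xi)\ell^j+\xi(\hat\ell-\xi m\sigma_3)\sigma^j,\nonumber\\
U_1\varphi&=-\frac{g_\omega\varphi(p_1)\,T_1^j}{\ell^2+\xi^2m^2}, &
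T_1^j&=2(1-\xi)\ell^j+\xi\sigma^j(\hat\ell+\xi m\sigma_3).\label{U}
\end{align}

The $\cc g$ component of the photon is
\begin{equation}\label{psig}
\psi_g=\frac{J_g-V\psi}{s_g+Q^2},\qquad J_{g,L}=0,\qquad
J_{g,T}=-n_\gamma g_\omega\Big[\frac{\sigma^j\sigma^n}{z_0+\omega}-\frac{\sigma^n\sigma^j}{z_1+\omega}\Big],
\end{equation}
where $J_g$ is the instantaneous vertex. This agrees with the wave function of \cite{BLPL,BLPT}; compare eqs.~(3.8)--(3.10) of \cite{MP}.

We need $\psi_g$ in position space. For emission from the quark let $z=z_0+\omega$, $\rho=x_2-x_0$, $r=x_0+\xi\rho-x_1$ and $\kappa=\zb/\xi(1-\xi)$. Then
\[
z\zb(s_g+Q^2)=k^2+Q_c^2+\kappa(\ell^2+\xi^2m^2).
\]
Combining the two denominators with one Feynman parameter, the $V_0$ term of $\psi_g$ becomes
\begin{equation}\label{pos}
-g_\omega\,T_0^j(-i\nabla_\rho)\;z\zb J(-i\nabla_r)\int_0^\kappa\frac{dt}{8\pi^2t}\,
K_0\Big(\sqrt{(Q_c^2+t\xi^2m^2)(r^2+\rho^2/t)}\Big).
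\end{equation}
The $V_1$ term is analogous. The instantaneous term is $J_g\,z\zb\,\nu K_1(\nu D)/4\pi^2\kappa D$, with $\nu^2=Q_c^2+\kappa\xi^2m^2$ and $D^2=r^2+\rho^2/\kappa$.

The gluon can also be emitted after the scattering. As shown in the next subsection, the full $\cc g$ amplitude is
\begin{equation}\label{A}
\A=N_g\psi_g+u_0+u_1,\qquad u_i=U_i\Phi .
\end{equation}
It is exact in $m$, $Q^2$ and $\beta$. Its square has a soft divergence, so the virtual corrections are needed as well.

\subsection{Virtual corrections}

We regulate with $d=2-2\epsilon$ transverse dimensions and a cut $\omega>\omega_0$ on every gluon line. Put
\[
\ab=\frac{\alpha_sC_F}{2\pi},\qquad \frac1{\bar\epsilon}=\frac{(4\pi)^\epsilon\,\Gamma(1+\epsilon)}{\epsilon},\qquad
L=\ln\frac{m^2r^2e^{2\gamma_E}}4 .
\]
The result we quote from \cite{BLPL,BLPT} is the following. With $m$ the pole mass, and in conventional dimensional regularisation, the one-loop correction to $\psi$ for either polarisation is
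\begin{equation}\label{dpsi}
\delta\psi=\ab\Big\{\Big[\frac32+\ln\frac{\omega_0^2}{z\zb}\Big]\Big[\frac1{\bar\epsilon}+\ln\frac{\mu^2}{m^2}+L\Big]+\frac12\Big\}\psi+\ab\,\psi_{\rm fin}(z,r),
\end{equation}
up to terms that vanish with the regulators. The function $\psi_{\rm fin}$ is independent of $\epsilon$, $\mu$ and $\omega_0$. It is given explicitly in those papers, and eq.~(\ref{dpsi}) fixes which part of their result we mean; compare eqs.~(3.2)--(3.7) of \cite{MP}.

Just behind the target the state has the components $\Phi+N\delta\psi$ and $N_g\psi_g$. It then evolves with
\begin{equation}
H=H_0+V+V^\dagger+W+\delta H .
\end{equation}
Here $W=-4\alpha_sC_F/\omega^2$ is the instantaneous gluon exchange. The mass counterterm $\delta H$ cancels the on-shell self-energy $-\sum_iV_i^\dagger U_i$. Annihilation into one gluon is forbidden for a singlet, and the remaining terms of $H$ first enter the cross section at $O(\alpha_s^2)$.

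We remove $V$ by a unitary transformation, a method due to Okubo \cite{O} and familiar in light-front QCD \cite{W}. Let $\Omega=U-U^\dagger$, so that $[\Omega,H_0]=-V-V^\dagger$. To the order needed, $e^\Omega He^{-\Omega}=H_0+\V$, where
\begin{equation}
\V=W+\delta H-\tfrac12(U^\dagger V+V^\dagger U)
\end{equation}
acts on $\cc$ states. Applying $e^\Omega$ to the state and projecting on the outgoing states of $H_0+\V$ gives (\ref{A}) for $\cc g$. For $\cc$ it gives
\begin{equation}\label{A2}
\Phi+N\delta\psi-U^\dagger N_g\psi_g-\tfrac12U^\dagger U\Phi
+\int\frac{dz'd^2k'}{(2\pi)^2}\,\frac{\V(p,p')\Phi(p')}{s-s'+i0}.
\end{equation}

The self-energies cancel in $\V$, and only exchange between the two quarks is left. Each pair of $\cc$ states with $z\neq z'$ is the pair of parents of exactly one three-parton state. In its variables,
\begin{equation}\label{V1}
\V(p_1,p_0)\varphi=\alpha_sC_F\Big[-\frac{4\varphi}{\omega^2}+\frac{\tau_0+\tau_1}{2\tau_0\tau_1}\,\Gamma_0^j\varphi\,\Gamma_1^{j\dagger}\Big].
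\end{equation}
The $1/\omega^2$ singularity is spurious. Both $\hat k_2/\omega-X$ and $\hat k_2/\omega-X'$ are multiples of $\hat\ell_0-\xi_0m\sigma_3$, and
\[
(\hat k_2/\omega-X)(\hat k_2/\omega-X')=\tau_0/\omega^2 .
\]
The same identity holds with $\bar X$, $\bar X'$ and $\tau_1$. Inserting (\ref{V}) and using both identities, we find $\Gamma_0^j\varphi\Gamma_1^{j\dagger}=2(\tau_0+\tau_1)\varphi/\omega^2-\J\varphi$, where
\begin{equation}\label{JJ}
\J\varphi=2XX'\varphi+2\varphi\bar X\bar X'-(X\sigma^j+\sigma^jX')\,\varphi\,(\bar X\sigma^j+\sigma^j\bar X').
\end{equation}
Since $\tau_0-\tau_1=\omega(s_1-s_0)$, eq.~(\ref{V1}) becomes
\begin{equation}\label{V2}
\V(p_1,p_0)\varphi=\frac{\alpha_sC_F}{\tau_0\tau_1}\Big[(s_1-s_0)^2\varphi-\frac{\tau_0+\tau_1}{2}\,\J\varphi\Big].
\end{equation}

We now square (\ref{A}) and (\ref{A2}). Let $f_g$, $f_0$, $f_1$ be the weights of the three-parton state and of its parents. The two terms of (\ref{A2}) containing $U^\dagger$ contribute
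\[
-\re\int d\Pi\,\Tr\,(f_0u_0+f_1u_1)^\dagger(2\A-u_0-u_1).
\]
In the $\V$ term we add the two orderings of $p$ and $p'$ and use the hermiticity of $\V$. The outcome is
\begin{equation}\label{raw}
\sigma[f]=\int d^2b\,\Big\{\langle f\Phi|\Phi\rangle+2\re\langle f\Phi|N\delta\psi\rangle+Z+P+\int_{\omega_0}^1\frac{d\omega}{\omega}R(\omega)\Big\},
\end{equation}
with $Z=\sum_i\int d\Pi\,f_i\Tr u_i^\dagger u_i$ and
\begin{align}
P&=2\re\int d\Pi\;\frac{f_1-f_0}{s_1-s_0+i0}\,\Tr\Phi^\dagger(p_1)\,\V(p_1,p_0)\Phi(p_0),\label{P}\\
R(\omega)&=\omega\re\!\int\frac{dz_0\,d^2k_0\,d^2k_2}{(2\pi)^4}\,
\Tr\Big[f_g\A^\dagger\A-2(f_0u_0+f_1u_1)^\dagger\A+(f_0+f_1)u_0^\dagger u_1\Big].\label{R}
\end{align}
A sum over $j$ is understood. For a weight that depends only on the mass, (\ref{raw}) is also the expansion of the expectation value of $f(H)$. In that case the derivation needs no asymptotic quark states.

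\subsection{Cancellation of the divergences}

\paragraph{The term $P$ is finite.}
The kernel (\ref{V2}) is singular only where $\omega$ and $k_2$ both vanish. There $\tau_0$ and $\tau_1$ are positive quadratic forms in these three variables and $\V=O(1/\tau_i)$, which is integrable. If $f$ depends only on the mass, the quotient in (\ref{P}) is smooth. Otherwise it is a principal value plus a delta function, and the zero of $f_1-f_0$ compensates its extra inverse power at the singular point. At large $k_2$ the kernel is bounded, the quotient falls like $k_2^{-2}$, and $\Phi$ falls like a power. We can therefore set $\epsilon=\omega_0=0$ in $P$.

\paragraph{The term $R(\omega)$ is finite for $\omega>0$.}
The mass cuts off $U_i$ at large distances, and $f_g$ confines the first term of (\ref{R}) to a bounded region. The other terms are best examined in position space, where $f\Phi$ is smooth and $f_0u_0=O(1/\rho)$.

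For $\kappa=\infty$, expression (\ref{pos}) is exactly $-U_0\psi$. The part of the integral with $t>\kappa$ stays bounded as $\rho\to0$, and so do the other terms of $\psi_g$. Hence $\A=(N-N_g)U_0\psi+O(1)$ is bounded in this limit, and its product with $f_0u_0$ is integrable. The same holds with the quark and antiquark interchanged. When all three partons approach each other, the integrand grows at most like the inverse cube of their distance, which is integrable in four dimensions. We can thus set $\epsilon=0$ in $R$.

\paragraph{The ultraviolet poles cancel.}
In $d$ dimensions, (\ref{U}) gives
\[
T_i^{j\dagger}T_i^j=4(1-\xi)\ell^2+d\,\xi^2(\ell^2+\xi^2m^2).
\]
The $\ell$ integral in $Z$ is then elementary. With $\eta_0=\omega_0/z$ and $\eta_1=\omega_0/\zb$, we get $Z=\ab\langle f\Phi|(\zeta_0+\zeta_1)\Phi\rangle$, where
\begin{align}
\zeta_i&=\int_{\eta_i}^1d\xi\,\frac{1+(1-\xi)^2}{\xi}\Big[\frac1{\bar\epsilon}+\ln\frac{\mu^2}{\xi^2m^2}-1\Big]\nonumber\\
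&=-\Big(\frac32+2\ln\eta_i\Big)\Big(\frac1{\bar\epsilon}+\ln\frac{\mu^2}{m^2}\Big)+2\ln^2\eta_i+2\ln\eta_i-2 .
\end{align}
The pole and the scale $\mu$ cancel against (\ref{dpsi}):
\begin{equation}\label{UV}
Z+2\re\langle f\Phi|N\delta\psi\rangle=\ab\re\Big\langle f\Phi\,\Big|\,2N\psi_{\rm fin}
+\Big[C+4\ln\omega_0\,(L-\ln z\zb+1+\ln\omega_0)\Big]\Phi\Big\rangle ,
\end{equation}
where
\begin{equation}\label{C}
C(z,r)=(3-2\ln z\zb)\,L+2\ln^2z+2\ln^2\zb-2\ln z\zb-3 .
\end{equation}

\paragraph{The limit $\omega\to0$.}
We show that
\begin{equation}\label{as}
R(\omega)=B+R_0(\omega)+O(\omega^{1/4}),
\end{equation}
up to logarithms in the error term, where
\begin{equation}\label{R0}
B=2\re\langle f\Phi|\dot N\psi\rangle,\qquad
R_0(\omega)=4\ab\re\Big\langle f\Phi\,\Big|\Big[L+\ln\frac{\omega^2}{z\zb}+1\Big]\Phi\Big\rangle .
\end{equation}
The support of $f$ keeps $z_0$ and $z_1$ away from zero in this limit. In the estimates we measure momenta in units of $m$.

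The pair is colour neutral, so the $1/|x_2|$ tails of the two emissions cancel. By (\ref{pos}), $\psi_g$ falls like $g_\omega/x_2^2$ and is cut off exponentially at $|x_2|\sim\omega^{-1/2}$. Hence $N_g\psi_g=O(g_\omega\ln\omega)$ at all momenta. The same cancellation in (\ref{U}) gives $u_0+u_1=g_\omega\,O(1+\omega/k_2^2)$ for $|k_2|\gg\omega$. We split the integral (\ref{R}) at $|k_2|=\lambda=\omega^{3/4}$.

For $|k_2|<\lambda$ the three weights agree up to $O(\omega^{1/2})$, and the terms with $N_g\psi_g$ contribute only $O(\lambda\ln\omega)$. With $\A=u_0+u_1$ the bracket in (\ref{R}) reduces to $-f(u_0^\dagger u_0+u_1^\dagger u_1)$. The soft interference of the two emitters has cancelled point by point. Recentring the disc at $\ell_i=0$ costs $O(\omega/\lambda)$, and
\[
\int_{|\ell|<\lambda}\frac{d^2\ell}{(2\pi)^2}\,\frac{4\ell^2}{(\ell^2+\xi^2m^2)^2}\simeq\frac1\pi\Big[\ln\frac{\lambda^2}{\xi^2m^2}-1\Big].
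\]
This region therefore gives
\begin{equation}\label{in}
-4\ab\,\Big\langle f\Phi\,\Big|\Big[\ln\frac{\lambda^2z\zb}{\omega^2m^2}-1\Big]\Phi\Big\rangle .
\end{equation}

For $|k_2|>\lambda$, the first term of (\ref{R}) is supported at $k_2^2=O(\omega)$. By the bounds above it is $O(\omega\ln^2\omega+\omega^2/\lambda^2)$. In the other two terms we may replace $T_i^j/(\ell^2+\xi^2m^2)$ by $2k_2^j/k_2^2$, with an error $O(\omega/\lambda)$. In position space $U$ is then multiplication by
\[
\frac{ig_\omega}{\pi}\Big(\frac{x_{20}^j}{x_{20}^2}-\frac{x_{21}^j}{x_{21}^2}\Big).
\]
Since $\kappa\sim1/\omega$, eq.~(\ref{pos}) gives $\psi_g\to-U\psi$ for $|x_2|\ll\omega^{-1/2}$, so that $\A\to-(N_g-N)U\psi$. In the second term of (\ref{R}) the $x_2$ integral converges like $\int d^2x_2/x_2^4$. Larger distances and the cut $\lambda$ can thus be ignored, and by (\ref{BK}) this term tends to $B$. The third term becomes
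\begin{equation}\label{out}
-8\alpha_sC_F\re\Big\langle f\Phi\,\Big|\int_{|k_2|>\lambda}\frac{d^2k_2}{(2\pi)^2}\frac{e^{ik_2\cdot r}}{k_2^2}\,\Phi\Big\rangle
\simeq4\ab\re\Big\langle f\Phi\,\Big|\Big[L+\ln\frac{\lambda^2}{m^2}\Big]\Phi\Big\rangle .
\end{equation}
The sum of (\ref{in}) and (\ref{out}) is $R_0$, which establishes (\ref{as}).

\subsection{The cross section at next-to-leading order}

The integral $\int_{\omega_0}^1R_0\,d\omega/\omega$ cancels both the double and the single logarithm of $\omega_0$ in (\ref{UV}). The only cutoff dependence left is $B\ln(\omega_f/\omega_0)$, where $\omega_f\le1$ is a factorisation scale. It is absorbed in the lowest order term by $N\to N+\dot N\ln(\omega_f/\omega_0)$, which is the evolution (\ref{BK}) up to $\omega_f$. Removing the regulators, we obtain our main result:
\begin{equation}\label{main}
\boxed{\begin{aligned}
\sigma_{T,L}[f]=\int d^2b\,\Big\{&\langle f\Phi|\Phi\rangle+\ab\re\big\langle f\Phi\,\big|\,N\,(2\psi_{\rm fin}+C\psi)\big\rangle+P\\
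&+\int_0^1\frac{d\omega}{\omega}\Big[R(\omega)-R_0(\omega)-\theta(\omega_f-\omega)\,B\Big]\Big\}.
\end{aligned}}
\end{equation}
Here $C$ is given by (\ref{C}), $P$ by (\ref{P}) and (\ref{V2}), $R$ by (\ref{R}) and (\ref{A}), and $R_0$ and $B$ by (\ref{R0}). Every term is finite in two transverse dimensions.

The dependence on $\omega_f$ cancels at $O(\alpha_s)$. With $Q_s$ the saturation scale, the choice $\omega_f\sim Q_s^2/(Q^2+M^2)$ makes $N$ evolve over the rapidity gap $\ln(1/\xp)$. No step required $Q^2>0$, so (\ref{main}) also covers direct photoproduction. It applies to bottom after a change of mass and charge.

\section{Comparison with known limits}

\paragraph{Collinear factorisation.}
For $m\gg Q_s$ the leading power comes from the term $f_g\A^\dagger\A$ in the region $|k_2|\sim Q_s$, $\omega\sim Q_s^2/M^2$ \cite{BMH,CGILS}. We check that this region reproduces the formula used in \cite{L}. The pair is then small, so $N$ is negligible and $N_g$ is the amplitude $N_A(\rho)$ of an adjoint dipole. Expanding (\ref{V}) and (\ref{psig}), with $\partial_j=\partial/\partial k^j$,
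\[
V\psi=g_\omega\Big[\frac{2k_2^j}{\omega}\,k_2^l\partial_l\psi-(\partial_js)\psi\Big],\qquad J_g=-g_\omega\partial_jJ .
\]
Differentiating $(s+Q^2)\psi=J$ and putting $\Lambda^2=\omega(s+Q^2)$, we find
\begin{equation}
\psi_g^j=-g_\omega\Big[\frac{2k_2^jk_2^l-\delta^{jl}k_2^2}{k_2^2+\Lambda^2}+\delta^{jl}\Big]\partial_l\psi .
\end{equation}
The last term is supported at $\rho=0$, where $N_A$ vanishes. Therefore
\[
\A^\dagger\A=g_\omega^2\,\phi_2^2\;\partial_l\psi^\dagger\partial_l\psi,\qquad
\phi_2=\Lambda^2\int_0^\infty d\rho\,\rho\,J_2(k_2\rho)K_2(\Lambda\rho)N_A(\rho).
\]
From (\ref{J}),
\begin{align*}
\Tr\partial_l\psi_L^\dagger\partial_l\psi_L&=\frac{32n_\gamma^2Q^2(z\zb)^2k^2}{(k^2+Q_c^2)^4},\\
\Tr\partial_l\psi_T^\dagger\partial_l\psi_T&=4n_\gamma^2\,\frac{(z^2+\zb^2)(k^4+Q_c^4)+2m^2k^2}{(k^2+Q_c^2)^4}.
\end{align*}
Put $y=Q^2/(s+Q^2)$, $h=m^2/Q^2$, $v=\sqrt{1-4m^2/s}$ and $l_v=\ln\frac{1+v}{1-v}$. At fixed $s$ we have $k^2=z\zb s-m^2$, and the integrals of $1$, $1/z\zb$ and $1/(z\zb)^2$ over $z$ are $v$, $2l_v$ and $2vs/m^2+4l_v$. This gives
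\[
Q^2(s+Q^2)\int dz\,z\zb\,\Tr\partial_l\psi^\dagger\partial_l\psi=16n_\gamma^2\,y\,C_{T,L}(y),
\]
with
\begin{align}
C_L&=2vy(1-y)-4hy^2l_v,\\
C_T&=\tfrac12\big[y^2+(1-y)^2+4hy(1-y)-8h^2y^2\big]l_v+\tfrac12v\big[4y(1-y)(1-h)-1\big].\nonumber
\end{align}
These are the photon--gluon fusion coefficients $C_L$ and $C_2-C_L$. Finally let $x=\beta/y$. The delta function $\delta(M^2-s-k_2^2/\omega)$ fixes $\Lambda^2=k_2^2x/(1-x)$, and (\ref{F}) becomes
\begin{gather}
\xp F_{T,L}^{D(\cc)}=2\beta e_c^2\,\frac{\alpha_s}{2\pi}\int_{\beta/\beta_{max}}^1\frac{dx}{x}\,C_{T,L}\Big(\frac\beta x\Big)\,\xp g^D(x),\label{coll}\\
x\,\xp g^D(x)=\frac{N_c^2-1}{8\pi^3(1-x)}\int d^2b\int dk_2^2\,\phi_2^2 .\nonumber
\end{gather}
This is the collinear formula of \cite{L}, including its normalisation, with the dipole model gluon distribution \cite{Wu}. Eq.~(\ref{main}) adds all $O(\alpha_s)$ terms that are suppressed by powers of $Q_s/m$. For charm this ratio is not small.

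\paragraph{Ultraviolet behaviour of the potential.}
The plus component of the electromagnetic current is not renormalised. For a longitudinal photon the combination $\V\psi+\frac12U^\dagger UJ$ must therefore be ultraviolet finite at every $z$. This tests (\ref{V2}) far from the nonrelativistic region.

At large loop momentum $k'$ and $z'>z$ one has $\tau_0=k'^2z/z'$, $\tau_1=k'^2\zb/\zb'$ and $\J J=2k'^2J/z'\zb'$. The case $z'<z$ follows by symmetry. The coefficients of $\alpha_sC_FJ\int d^2k'/(2\pi k')^2$ are
\begin{align*}
\V\psi:&\quad\int dz'\,\frac{zz'+\zb\zb'}{z\zb}=\frac1{2z\zb},\\
\tfrac12\textstyle\sum_iU_i^\dagger U_iJ:&\quad-3-2\ln\frac{\omega_0^2}{z\zb},\\
\tfrac12(U_0^\dagger U_1+U_1^\dagger U_0)J:&\quad-\int\frac{dz'}{z\zb}\Big[\frac{z\zb'+\zb z'}{\omega}-\omega\Big]=3-\frac1{2z\zb}+2\ln\frac{\omega_0^2}{z\zb},
\end{align*}
where $\omega=|z-z'|>\omega_0$. They sum to zero.

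\paragraph{The threshold.}
For $\beta\to\beta_{max}$ let $\vec p$ be the quark momentum in the rest frame of the pair. Then $dz=dp_z/2m$, $\J\to16m^2$ and $\V\to-16\alpha_sC_Fm^2/(\vec p-\vec p\,')^2$. The ratio of $P$ to the lowest order spectrum tends to
\begin{equation}
8\pi\alpha_sC_Fm\;{\rm PV}\!\int\frac{d^3p'}{(2\pi)^3}\,\frac{1}{(\vec p-\vec p\,')^2(\vec p\,'^2-\vec p^{\,2})}=\frac{\pi\alpha_sC_F}{2v},
\end{equation}
which is the first term of the Sommerfeld factor. The two-body phase space is $v/16\pi$. Unlike the lowest order, this contribution therefore does not vanish at $\beta_{max}$. For $N_c=3$ and an amplitude even in $r$, its limit is
\begin{equation}
\xp F_2^{D(\cc)}\Big|_P\to\frac{\alpha_se_c^2}{64\pi^2}\,Q^2(Q^2+4m^2)^2\int d^2b\,\Big[\int\frac{d^2r}{2\pi}\,K_0(Q_cr)N\Big]^2 ,
\end{equation}
with $z=1/2$. For $v\lesssim\alpha_s$ the Coulomb exchanges must be resummed, which lies beyond our fixed order result.

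Together with the massless result \cite{BLMPP}, eq.~(\ref{main}) determines the fractional charm contribution $\sigma_r^{D(\cc)}/\sigma_r^D$ at NLO from one dipole model input, without a separate diffractive gluon distribution. We have not evaluated it numerically. The size of the corrections to the $20$--$30\%$ found in \cite{L} thus remains to be determined.

\begin{thebibliography}{99}
\bibitem{L} A.~\L{}uszczak, arXiv:0909.4077.
\bibitem{GBL} K.~Golec-Biernat and A.~\L{}uszczak, arXiv:0812.3090.
\bibitem{BHLMM} G.~Beuf, H.~H\"anninen, T.~Lappi, Y.~Mulian and H.~M\"antysaari, arXiv:2206.13161.
\bibitem{KMP} A.~Kaushik, H.~M\"antysaari and J.~Penttala, arXiv:2510.24171.
\bibitem{BGSW} R.~Boussarie, A.~V.~Grabovsky, L.~Szymanowski and S.~Wallon, JHEP 11 (2016) 149, arXiv:1606.00419.
\bibitem{BLMPP} G.~Beuf, T.~Lappi, H.~M\"antysaari, R.~Paatelainen and J.~Penttala, JHEP 05 (2024) 024, arXiv:2401.17251.
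\bibitem{BJK} J.~Bartels, H.~Jung and A.~Kyrieleis, hep-ph/0204269.
\bibitem{BMH} W.~Buchm\"uller, M.~F.~McDermott and A.~Hebecker, Phys. Lett. B404 (1997) 353.
\bibitem{CGILS} P.~Caucal, P.~Gimeno-Estivill, E.~Iancu, T.~Lappi and F.~Salazar, arXiv:2606.04169.
\bibitem{CGLS} P.~Caucal, P.~Gimeno-Estivill, T.~Lappi and F.~Salazar, arXiv:2611.29527.
\bibitem{BLPL} G.~Beuf, T.~Lappi and R.~Paatelainen, Phys. Rev. D104 (2021) 056032, arXiv:2103.14549.
\bibitem{BLPT} G.~Beuf, T.~Lappi and R.~Paatelainen, Phys. Rev. D106 (2022) 034013, arXiv:2204.02486; see also arXiv:2112.03158.
\bibitem{MP} H.~M\"antysaari and J.~Penttala, arXiv:2204.14031.
\bibitem{ZH} W.-M.~Zhang and A.~Harindranath, Phys. Rev. D48 (1993) 4881.
\bibitem{BK} I.~Balitsky, Nucl. Phys. B463 (1996) 99; Yu.~V.~Kovchegov, Phys. Rev. D60 (1999) 034008.
\bibitem{O} S.~Okubo, Prog. Theor. Phys. 12 (1954) 603.
\bibitem{W} K.~G.~Wilson et al., Phys. Rev. D49 (1994) 6720, hep-th/9401153.
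\bibitem{Wu} M.~W\"usthoff, Phys. Rev. D56 (1997) 4311; W.~Buchm\"uller, T.~Gehrmann and A.~Hebecker, Nucl. Phys. B537 (1999) 477.
\end{thebibliography}

\end{document}
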